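\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\tu}{\tilde{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exponentially many stable patterns without symmetry\\ in the planar Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computer-assisted proofs have recently produced four periodic patterns of the two-dimensional Swift-Hohenberg equation for which no symmetry is imposed and the number of unstable directions is known. We show that on large domains such patterns are as abundant as they can be. For an open set of parameters, every large torus whose sides are not too unequal carries exponentially many stable patterns, with an exponent proportional to the area. The same holds for every Morse index up to a constant times the area. The patterns have no symmetry at all, and translations are their only neutral directions. Both rates are optimal up to constants. The proof glues copies of one stable localized solution, known from earlier computer-assisted work, on a sequence of increasing scales. It needs no further computation.
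\end{abstract}

\section{Introduction}

On a large domain, a simulation of a pattern-forming gradient flow often freezes in an irregular state that depends on the initial data. This suggests that the number of stable states grows exponentially with the area. A proof has to deal with the Euclidean symmetry of the equation. Nothing holds a piece of the pattern in place except the other pieces, and small forces can add up over long distances.

We study this question for the Swift-Hohenberg (SH) equation
\begin{equation}\label{eq:sh}
 \partial_t u=-F(u),\qquad F(u):=(I+\Delta)^2u+\mu u-\gamma u^2+u^3,\qquad \mu>0,
\end{equation}
on the periodic domain $\Omega:=[-d_1,d_1]\times[-d_2,d_2]$ and on the plane. The Morse index $\N(\tu)$ of a stationary solution $\tu$ is the number of negative eigenvalues of $DF(\tu)$.

Van den Berg and Blanco~\cite{vdBB} introduced a computer-assisted method that determines the Morse index and the nullspace of a periodic solution without imposing symmetry. For $\mu=0.25$ and $\gamma=1.6$ they obtain four solutions, of index $0$, $0$, $4$ and $1$, on squares with $d_1=d_2\le15$. They note that the cost of the computation limits the size of the domain and the complexity of the pattern. Blanco~\cite{Blanco} extended the method to the plane, where he finds two stable and seven unstable localized solutions. Earlier, Cadiot, Lessard and Nave~\cite{CLN} constructed symmetric localized solutions, together with branches of periodic solutions converging to them, and Cadiot~\cite{Cadiot} proved that one of these localized solutions is stable. A branch of hexagonal patches is constructed in~\cite{XWX}. Each of these works treats a finite list of patterns or branches. Our main result is the following.

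\begin{theorem}\label{th:intro}
Let $(\mu,\gamma)=(0.32,1.6)$, or let $(\mu,\gamma)$ be sufficiently close to this pair. There are $c_0,\delta,d_*>0$ such that, whenever
\[
 d_*\le d_2\le d_1\le d_2^2\qquad\text{and}\qquad k\in\mathbb{Z},\quad 0\le k\le c_0d_1d_2,
\]
equation~\eqref{eq:sh} has at least $e^{c_0d_1d_2}$ stationary solutions $\tu$ on $\Omega$ with the following properties.
\begin{enumerate}[(a)]
\item $DF(\tu)$ has exactly $k$ negative eigenvalues. Its nullspace is two-dimensional and spanned by $\partial_1\tu$ and $\partial_2\tu$. Its nonzero eigenvalues satisfy $|\lambda|\ge e^{-\sqrt{d_2}}$.
\item The only isometry of the torus that leaves $\tu$ invariant is the identity.
\item Any two of the solutions differ by at least $\delta$ in the supremum norm, also after an isometry has been applied to one of them.
\end{enumerate}
\end{theorem}

For $k=0$ the solutions are asymptotically stable with asymptotic phase~\cite{Henry,PSZ}. The number of solutions and the range of $k$ are both optimal up to the constant $c_0$ (Proposition~\ref{prop:upper}). On the plane we find that the stable solutions have positive spatial entropy, and that every Morse index occurs infinitely often (Corollary~\ref{cor:plane}).

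The theorem holds for all parameters at which there is a stable nondegenerate localized solution with two reflection symmetries; see Hypothesis~(S) below. The value $\mu=0.32$, in place of the value $0.25$ of~\cite{vdBB}, is the one at which~\cite{CLN,Cadiot} provide such a solution. This is the only computer-assisted input.

The mechanism is classical: pulses with oscillating tails lock at a discrete set of distances~\cite{CER,AGLR}. In one dimension this leads to stable multi-pulse solutions~\cite{Sandstede,KKV}, and spatial chaos in the one-dimensional SH equation was proved in~\cite{vdBL}. In higher dimensions, the reduction to interacting particles is developed in~\cite{ZM}. It has been used to construct solutions without symmetry~\cite{AMPW} and to compute Morse indices~\cite{AW} for Schr\"odinger equations. We use a reduction of the same kind, and we treat the symmetry group as in~\cite{vdBB}. Two further difficulties have to be overcome.

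First, the localized solution is not radial, and we do not know how the interaction of two copies depends on their orientations. All critical points of this interaction might be degenerate. We show by unique continuation that the dependence is not constant. We then close a chain of copies into a ring, which forces every bond slightly away from its optimal angle, to where the energy is strictly convex. The ring is a new stable solution, and its interactions are provably nondegenerate.

Second, the error terms in the reduction grow with the number of particles. A single gluing step therefore needs a spacing that grows with the domain, and this loses the exponential rate. We glue on a sequence of scales instead. At each scale, the clusters of the previous scale hang from a frame by one bond each, so that their errors are not passed on. The gaps grow more slowly than the clusters, and the density of particles stays positive.

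Section~\ref{sec:setup} describes the variational setting and the interaction of two localized solutions. Section~\ref{sec:gluing} contains the gluing theorem, which gives existence, nullspace and Morse index together. The ring and the clusters are constructed in Section~\ref{sec:blocks}, and the main results are proved in Section~\ref{sec:results}. Section~\ref{sec:conclusion} lists what remains open. Two technical lemmas are proved in the appendices.

\section{Setting up the problem}\label{sec:setup}

\subsection{Variational structure}\label{sec:variational}

We write $F(u)=Lu-f(u)$ with $L:=(I+\Delta)^2+\mu I$ and $f(u):=\gamma u^2-u^3$. We work on $\R^2/\Gamma$, where either $\Gamma=\{0\}$, or $\Gamma=2d_1\mathbb{Z}\times2d_2\mathbb{Z}$ with $d_1,d_2\ge1$. Let $(\cdot,\cdot)_2$ be the unnormalized $L^2$ inner product. Let $X$ be the space $H^2$ with inner product $\langle u,v\rangle:=(Lu,v)_2$ and norm $\|\cdot\|$. Then $\|u\|_{H^2}+\|u\|_\infty\le C\|u\|$, with $C$ independent of $\Gamma$. The energy
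\[
 \E(u):=\tfrac12\|u\|^2-\int\Bigl(\frac\gamma3u^3-\frac14u^4\Bigr)dx
\]
has gradient $L^{-1}F(u)$ and Hessian $H(u):=I-L^{-1}f'(u)$ in $X$. The Hessian is a self-adjoint compact perturbation of the identity.

The infinitesimal symmetries are the vector fields $Y(x)=y+\omega x^\perp$, with $\omega=0$ on a torus. They form a space $\mathfrak g$ of dimension $m=3$ on the plane and $m=2$ on a torus. Invariance of the energy gives
\begin{equation}\label{eq:invariance}
 (F(u),Y\cdot\nabla u)_2=0\qquad\text{for all }Y\in\mathfrak g .
\end{equation}
Here $u$ is any smooth function, which on the plane is assumed to decay exponentially with its derivatives.

For a finite set $S$ put $|Y|_S:=|\omega|+\max_{q\in S}|Y(q)|$. We say that a stationary solution $u\in X$ has \emph{margin} $\lambda\in(0,\frac12]$, relative to $S$, if
\[
 \Null H(u)=\{Y\cdot\nabla u:Y\in\mathfrak g\},\qquad \operatorname{spec}H(u)\cap(-\lambda,\lambda)=\{0\},\qquad \|Y\cdot\nabla u\|_2\ge\lambda|Y|_S\ \text{ for all }Y\in\mathfrak g.
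\]
A solution with a positive margin is called \emph{nondegenerate}. We have $\langle H(u)v,v\rangle=(DF(u)v,v)_2$ and $\|v\|^2\ge\mu\|v\|_2^2$. By the min-max principle, $DF(u)$ therefore has the same index and nullspace as $H(u)$, and its nonzero spectrum has modulus at least $\mu\lambda$.

\subsection{Localized solutions}

Define $\kappa=a+ib$ by $\kappa^2=-1+i\sqrt\mu$ and $a,b>0$. Then $L=(-\Delta+\kappa^2)(-\Delta+\bar\kappa^2)$. On the plane $L^{-1}$ is convolution with
\[
 G(x)=-\frac{1}{2\pi\sqrt\mu}\im K_0(\kappa|x|),\qquad |G(x)|+|\nabla G(x)|\le Ce^{-a|x|},
\]
where $K_0$ is the modified Bessel function. Put $a':=0.95\,a$. A stationary solution $v$ on $\R^2$ is \emph{localized at} a finite set $S$, with constant $C_0$, if $|v(x)|\le C_0e^{-a'\dist(x,S)}$. We call $S$ its \emph{skeleton}.

\begin{lemma}\label{lem:decay}
There is $\varepsilon_0>0$ with the following property. Let $v$ be a stationary solution on $\R^2$ with $|v|\le K$ everywhere and $|v|\le\varepsilon_0$ where $\dist(x,S)\ge\rho$. Then $|\nabla^jv(x)|\le Ce^{-a'\dist(x,S)}$ for every $j\ge0$, with $C$ depending only on $j,K,\rho,\mu,\gamma$. If $F(v)$ is not zero, but satisfies such bounds with all its derivatives, then the conclusion holds with other constants.
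\end{lemma}
\begin{proof}
Let $w_T:=\exp(a'\min\{\dist(\cdot,S),T\})$, $M_T:=\sup w_T|v|$ and $C_G:=\int|G|e^{a'|x|}dx$. Since $v=G*f(v)$ and $w_T(x)\le e^{a'|x-y|}w_T(y)$, we have
\[
 M_T\le C_G\,\varepsilon_0(|\gamma|+\varepsilon_0)M_T+C(K,\rho).
\]
For small $\varepsilon_0$ this bounds $M_T$ uniformly in $T$. The derivatives follow by induction from $\nabla^{j+1}v=\nabla G*\nabla^jf(v)$. For the last claim replace $f(v)$ by $f(v)+F(v)$.
\end{proof}

Let $\partial_\theta:=x_1\partial_2-x_2\partial_1$. Our construction starts from the following hypothesis on $(\mu,\gamma)$.

\medskip\noindent\textbf{Hypothesis (S).} \emph{There is a nonradial stationary solution $U\in H^4(\R^2)$, even in $x_1$ and in $x_2$, such that $DF(U)\ge0$ on $L^2(\R^2)$ and $\Null DF(U)=\operatorname{span}\{\partial_1U,\partial_2U,\partial_\theta U\}$.}

\begin{theorem}[Cadiot, Lessard and Nave~\cite{CLN}; Cadiot~\cite{Cadiot}]\label{th:seed}
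Hypothesis (S) holds for $\mu=0.32$ and $\gamma=1.6$.
\end{theorem}

The solution is the hexagonal pattern of~\cite[Theorem~4.2]{CLN}, which is constructed in the space of functions that are even in both variables. The parameters there are $\nu_1=-\gamma$ and $\nu_2=1$. In~\cite[Theorem~5.3 and its proof]{Cadiot} it is shown that the kernel of the linearization has dimension three and that the remaining spectrum is stable.

Hypothesis (S) is an open condition. Indeed, each of the three null vectors is odd in some variable. So $DF(U)$ is invertible on functions that are even in both variables, and $U$ persists under small changes of $(\mu,\gamma)$. The three null vectors persist by symmetry, and the rest of the spectrum stays positive. From now on we assume (S).

\subsection{The interaction of two localized solutions}\label{sec:interaction}

Let $v$ and $v'$ be localized at $S$ and $S'$. Their \emph{interaction} is
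\begin{equation}\label{eq:interaction}
 \I(v,v'):=-(f(v),v')_2=-\iint f(v(x))\,G(x-y)\,f(v'(y))\,dx\,dy .
\end{equation}
Since $f(v)$ decays at the rate $1.9\,a>a$, we have
\begin{equation}\label{eq:Ibound}
 |\I(v,v')|\le C\sum_{q\in S,\ q'\in S'}e^{-a|q-q'|}.
\end{equation}
Derivatives of $\I$ with respect to rigid motions of $v$ and $v'$ fall on $f(v)$ and $f(v')$. They obey the same bound, up to powers of the diameters of $S$ and $S'$.

Now let $v$ be localized at $\{0\}$ and even in both variables, and let $e_\theta:=(\cos\theta,\sin\theta)$. The \emph{far-field amplitude}
\[
 A_v(\theta):=\int f(v(y))\,e^{\kappa e_\theta\cdot y}\,dy
\]
is analytic, even and $\pi$-periodic.

\begin{lemma}\label{lem:nonconstant}
$A_U$ is not constant.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:uc}.
\end{proof}

Take two copies of $v$, rotated by $\psi$ and $\psi'$ and centered at $q$ and $q+re_\theta$. Their interaction is a function $V_v(r,\alpha,\beta)$ of the \emph{bond variables} $r$, $\alpha:=\theta-\psi$ and $\beta:=\theta-\psi'$. It is $\pi$-periodic in $\alpha$ and in $\beta$, and
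\begin{equation}\label{eq:Vsym}
 V_v(r,\alpha,\beta)=V_v(r,\beta,\alpha)=V_v(r,-\alpha,-\beta).
\end{equation}
To describe $V_v$ we use the real linear functional $\hh(\zeta):=\re\zeta-\frac ab\im\zeta$ on $\mathbb{C}$. It satisfies $\hh(1)=1$, $\hh(\kappa)=0$ and $\hh(\kappa\zeta)=-\frac{|\kappa|^2}{b}\im\zeta$.

\begin{lemma}\label{lem:expansion}
There are $c_*>0$ and an arithmetic progression $\mathcal R$ with difference $2\pi/b$ for which the following holds. Put $\eta_R:=c_*R^{-1/2}e^{-aR}$ and $B:=A_v(\alpha)A_v(\beta)$. As $R\to\infty$ in $\mathcal R$,
\[
 \frac{V_v(R+\sigma,\alpha,\beta)}{\eta_R}=-\hh\bigl(e^{-\kappa\sigma}B\bigr)+\frac1{2R}\,\hh\Bigl(e^{-\kappa\sigma}\Bigl[\frac{(\partial_\alpha+\partial_\beta)^2B}{\kappa}+\Bigl(\sigma+\frac1{4\kappa}\Bigr)B\Bigr]\Bigr)+O(R^{-2})
\]
in $C^4$ with respect to $(\sigma,\alpha,\beta)$, for $\sigma$ in any bounded interval.
\end{lemma}
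\begin{proof}
See Appendix~\ref{app:expansion}.
\end{proof}

On an interval where $A_v\ne0$ we write $\log A_v=\kappa s+h$ with real analytic functions $s$ and $h$, so that $h=\hh(\log A_v)$. The leading term in Lemma~\ref{lem:expansion} then reads
\begin{equation}\label{eq:leading}
 e^{h(\alpha)+h(\beta)}\,\Theta\bigl(\sigma-s(\alpha)-s(\beta)\bigr),\qquad \Theta(x):=-\hh(e^{-\kappa x}).
\end{equation}
Here $\Theta(0)=-1$, $\Theta'(0)=0$ and $\Theta''(0)=|\kappa|^2>0$. Thus $s$ determines the preferred length of a bond, and $h$ its strength.

\section{Gluing and stability}\label{sec:gluing}

We now glue localized solutions $v_1,\dots,v_M$, called \emph{blocks}, whose skeletons $S_1,\dots,S_M$ are at distance about $R$ or more from each other. We put $\eta:=e^{-aR}$. The blocks may themselves have been obtained by gluing, so we allow them to be large and to have small margins.

Choose base points $q_i\in S_i$. For $t=(y_i,\psi_i)_{i=1}^M\in\R^{3M}$, let $v_i^t$ be $v_i$ rotated by $\psi_i$ about $q_i$ and then translated by $y_i$. Define
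\[
 u(t):=\sum_{i}\sum_{z\in\Gamma}v_i^t(\cdot-z),\qquad V(t):=\frac12\sum_{\substack{i,j,\ z\in\Gamma\\(i,z)\ne(j,0)}}\I\bigl(v_i^t(\cdot-z),v_j^t\bigr).
\]
For $Y\in\mathfrak g$ let $Y^t:=(Y(q_i+y_i),\omega)_{i=1}^M$, so that $Du(t)Y^t=-Y\cdot\nabla u(t)$. Let $\PP\subset\R^{3M}$ be the orthogonal complement of $\{Y^0:Y\in\mathfrak g\}$. The restriction $t\in\PP$ plays the role of the phase conditions in~\cite{vdBB}.

We fix constants $C_0$, $p\ge1$ and $0<c<0.3\,a$. We write $x\lesssim y$ if $x\le CR^Cy$, where $C$ does not depend on $R$ or on the particular configuration of blocks.

\begin{theorem}\label{th:gluing}
Let $R$ be sufficiently large, depending only on $C_0,p,c,\mu,\gamma$. Assume the following.
\begin{enumerate}[(G1)]
\item Each $v_i$ is localized at $S_i$ with constant $C_0$ and has margin $\eta^{0.01}$. The numbers $M$, $\#S_i$, $\max_{q\in S_i}|q|$ and, on a torus, $d_1,d_2$ are at most $R^p$. Moreover $\dist(S_i+z,S_j)\ge0.99R$ for all $z\in\Gamma$, unless $(i,z)=(j,0)$.
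\item There is a smooth function $V^0$ on the ball $|t|\le R^{-2p}$ with
\[
 DV^0(0)=0,\qquad|D^3V^0|\le\eta R^p,\qquad|D^j(V-V^0)|\le\eta e^{-cR}\quad(j=1,2).
\]
All eigenvalues of the form $D^2V^0(0)$ on $\PP$ have modulus at least $\eta R^{-p}$, and $\nu$ of them are negative.
\end{enumerate}
Then there are $t\in\PP$ with $|t|\lesssim e^{-cR}$ and a stationary solution $\tu$ on $\R^2/\Gamma$ with $\|\tu-u(t)\|\le\eta^{1/2}$. It has margin $\eta^2$ relative to the union of the displaced skeletons, and
\[
 \N(\tu)=\nu+\sum_i\N(v_i).
\]
If $\Gamma=\{0\}$, then $\tu$ is invariant under every isometry that permutes the triples $(v_i,S_i,q_i)$.
\end{theorem}

The proof uses the Newton-Kantorovich argument twice, in the following form.

\begin{lemma}\label{lem:NK}
Let $J$ be a $C^2$ function on the closed ball of radius $\varrho$ about $x_0$ in a Hilbert space. Let $\mathcal A$ be self-adjoint with $\|\mathcal A^{-1}\|\le K$. Assume that $\|D^2J-\mathcal A\|\le1/(2K)$ on the ball and that $|DJ(x_0)|\le\varrho/(2K)$. Then $J$ has exactly one critical point $x$ in the ball, and $|x-x_0|\le2K|DJ(x_0)|$. The Hessian $D^2J(x)$ has the same index as $\mathcal A$, and its inverse has norm at most $2K$.
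\end{lemma}
\begin{proof}
The map $x\mapsto x-\mathcal A^{-1}\nabla J(x)$ sends the ball into itself and has Lipschitz constant $\frac12$. All operators on the segment from $\mathcal A$ to $D^2J(x)$ have inverses of norm at most $2K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gluing}]
\emph{Step 1: the finite-dimensional problem.} We apply Lemma~\ref{lem:NK} to $\eta^{-1}V$ on $\PP$, with $\mathcal A=\eta^{-1}D^2V^0(0)$, $K=R^p$ and $\varrho=R^{-3p}$. This gives a critical point $t^*$ of $V|_\PP$ with $|t^*|\lesssim e^{-cR}$. The Hessian of $V|_\PP$ at $t^*$ has index $\nu$, and its eigenvalues have modulus at least $\frac12\eta R^{-p}$.

\emph{Step 2: the approximate solution.} For $|t|\le R^{-2p}$ the skeletons move by a bounded amount. The blocks and their derivatives are therefore bounded by multiples of $e_i:=e^{-a'\dist(\cdot,S_i)}$, up to polynomial factors that come from rotations. In this step we count translates by $\Gamma$ as different blocks.

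For different blocks we have $e_ie_j\le\eta^{0.94}$. Hence $e_ie_je_l\le\eta^{1.41}$ for three different blocks, and $e_i^2e_j^2\le\eta^{1.88}$. The residual $F(u(t))=\sum f(v_i^t)-f(\sum v_i^t)$ is a sum of monomials that each contain two different blocks.

Next we expand $\E(u(t))$, using $Lv_i^t=f(v_i^t)$. The quadratic part contributes $(f(v_i^t),v_j^t)_2$ for each unordered pair. In the remaining part, the terms that are linear in one block of a pair and involve no third block contribute $-2(f(v_i^t),v_j^t)_2$. Together these give $V(t)$. All other mixed terms contain three different blocks, or two blocks twice each.

We use the power $0.96$ of the pointwise bounds for smallness, and the power $0.04$ for integration and for summation over $\Gamma$. For $0\le j\le3$ this gives
\begin{equation}\label{eq:residual}
\begin{gathered}
 \|D_t^ju(t)\|\lesssim1,\qquad\|D_t^j[F(u(t))]\|_2+|D^jV(t)|\lesssim\eta^{0.9},\\
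 \Bigl|D_t^j\Bigl[\E(u(t))-V(t)-\sum_i\E(v_i)\Bigr]\Bigr|\lesssim\eta^{1.35}.
\end{gathered}
\end{equation}

\emph{Step 3: the spectrum of $H_*:=H(u(t^*))$.} We use the Birman-Schwinger principle. Let $O_i$ be the $R/3$-neighborhood of $S_i$. These sets and their translates by $\Gamma$ are at least $0.32R$ apart. Let $\mathcal B:X\to\bigoplus_iL^2(O_i)$ be the restriction map, and let $\mathcal M$ be multiplication by $f'(v_i^{t^*})$ on $O_i$. Then
\[
 \|H_*-(I-\mathcal B^*\mathcal M\mathcal B)\|\lesssim\eta^{0.3}.
\]
The operator $\mathcal K:=\mathcal B\mathcal B^*$ has kernel $\sum_{z\in\Gamma}G(x-y-z)$. By polar decomposition, $\mathcal B^*\mathcal M\mathcal B$ and $\mathcal K^{1/2}\mathcal M\mathcal K^{1/2}$ have the same nonzero eigenvalues, with multiplicity.

Let $\mathcal K_0$ be the direct sum of the nonnegative operators with kernel $G(x-y)$ on $L^2(O_i)$. Then $\|\mathcal K-\mathcal K_0\|\lesssim\eta^{0.3}$, and so
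\[
 \|\mathcal K^{1/2}-\mathcal K_0^{1/2}\|\le\|\mathcal K-\mathcal K_0\|^{1/2}\lesssim\eta^{0.15}.
\]
The operator $I-\mathcal K_0^{1/2}\mathcal M\mathcal K_0^{1/2}$ is a direct sum. By the same argument for one block on the plane, the low eigenvalues of its $i$-th summand agree with those of $H(v_i)$ up to errors $\lesssim\eta^{0.3}$.

The min-max principle now shows that $H_*$ has $\sum_i\N(v_i)$ eigenvalues below $-\frac12\eta^{0.01}$ and $3M$ eigenvalues of modulus $\lesssim\eta^{0.15}$. The rest of its spectrum lies above $\frac12\eta^{0.01}$. Let $X_0$ be the spectral subspace of the $3M$ small eigenvalues, $\Pi_0$ the orthogonal projection onto it, and $X_1:=X_0^\perp$.

Put $T_t:=Du(t)$. The margins of the blocks and their separation give $\|T_{t^*}\tau\|\gtrsim\eta^{0.01}|\tau|$. By~\eqref{eq:residual}, $H_*T_{t^*}=L^{-1}D_t[F(u(t))]_{t=t^*}$ has norm $\lesssim\eta^{0.9}$, so $\|(I-\Pi_0)T_{t^*}\|\lesssim\eta^{0.89}$. Hence
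\begin{equation}\label{eq:tangent}
 \Pi_0T_t:\R^{3M}\to X_0\ \text{ is invertible with }\ \|(\Pi_0T_t)^{-1}\|\lesssim\eta^{-0.01}\qquad\text{for }|t-t^*|\le\eta^{0.2}.
\end{equation}

\emph{Step 4: a constrained critical point.} For $(t,w)\in\PP\times X_1$ define
\begin{align*}
 J(t,w)&:=\eta^{-1}\E\bigl(u(t)+\eta^{1/2}w\bigr)\\
 &=\eta^{-1}\E(u(t))+\eta^{-1/2}(F(u(t)),w)_2+\tfrac12\langle H(u(t))w,w\rangle+\eta^{1/2}\!\int\Bigl(u(t)-\frac\gamma3\Bigr)w^3+\frac\eta4\int w^4 .
\end{align*}
Let $\mathcal A:=\eta^{-1}D^2V(t^*)|_\PP\oplus H_*|_{X_1}$. This operator has index $k:=\nu+\sum_i\N(v_i)$, and $\|\mathcal A^{-1}\|\lesssim\eta^{-0.01}$. By~\eqref{eq:residual} we have $|DJ(t^*,0)|\lesssim\eta^{0.35}$, and $\|D^2J-\mathcal A\|\lesssim\eta^{0.1}$ on the ball of radius $\eta^{0.2}$ about $(t^*,0)$. The largest error comes from the variation of $\eta^{-1}D^2V$.

Lemma~\ref{lem:NK} gives a unique critical point $(t,w)$ in this ball, at distance $\lesssim\eta^{0.34}$ from its center. We set $\tu:=u(t)+\eta^{1/2}w$.

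An isometry that permutes the triples $(v_i,S_i,q_i)$ acts orthogonally on $\R^{3M}$ and on $X$, and it preserves $\PP$ and $V$. By uniqueness it fixes $t^*$. It therefore preserves $X_1$ and $J$, and it fixes $(t,w)$. This proves the last assertion of the theorem.

\emph{Step 5: the Lagrange multipliers vanish.} As in~\cite{vdBB}, this follows from~\eqref{eq:invariance}. The gradient $\Xi:=L^{-1}F(\tu)$ is orthogonal to $X_1$ and to $T_t\PP$. In particular $\Xi\in X_0$. Hence $\Xi=(I-H_*)\Xi'$ for some $\Xi'\in X_0$ with $\|\Xi'\|\le2\|\Xi\|$, that is,
\[
 F(\tu)=L\Xi=f'(u(t^*))\,\Xi'.
\]
The function $\Xi'$ is a finite sum of eigenfunctions, so it is smooth with bounded derivatives. Thus $F(\tu)$ is smooth and decays exponentially away from the skeletons. By Lemma~\ref{lem:decay}, the identity~\eqref{eq:invariance} applies to $\tu$.

By~\eqref{eq:tangent} there is $\tau$ with $\Pi_0T_t\tau=\Xi$ and $|\tau|\lesssim\eta^{-0.01}\|\Xi\|$. Since $t$ is exponentially small, we can write $\tau=Y^t+\tau'$ with $\tau'\in\PP$ and $Y\in\mathfrak g$, where the coefficients of $Y$ are $\lesssim|\tau|$. Then
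\[
 \|\Xi\|^2=\langle\Xi,T_tY^t\rangle=-(F(\tu),Y\cdot\nabla u(t))_2=\eta^{1/2}(F(\tu),Y\cdot\nabla w)_2\lesssim\eta^{0.49}\|\Xi\|^2 .
\]
In the last step the decay of $f'(u(t^*))$ absorbs the linear growth of $Y$. Hence $\Xi=0$ and $F(\tu)=0$.

\emph{Step 6: index and margin.} Since $F(\tu)=0$, the Hessian of $J$ at $(t,w)$ in the direction $(\tau,w')$ equals $\eta^{-1}\langle H(\tu)x,x\rangle$, where $x=T_t\tau+\eta^{1/2}w'$. By~\eqref{eq:tangent} the map $(\tau,w')\mapsto x$ is injective, and its range has codimension $m$ in $X$. Moreover $\|x\|\lesssim|\tau|+\|w'\|$. By Lemma~\ref{lem:NK} the range splits as $X_-\oplus X_+$, with $\dim X_-=k$ and
\[
 \pm\langle H(\tu)x,x\rangle\gtrsim\eta^{1.01}\|x\|^2\qquad\text{for }x\in X_\pm .
\]
So $H(\tu)$ has at least $k$ eigenvalues below $-\eta^2$, and at most $k+m$ eigenvalues below $\eta^2$.

On $O_1$ the function $\tu$ differs from $v_1^t$ by $\lesssim\eta^{0.3}$ in $H^1$. The margin of $v_1$ therefore gives $\|Y\cdot\nabla\tu\|_2\ge\eta^2|Y|_S$, where $S$ is the union of the displaced skeletons. In particular the null vectors $Y\cdot\nabla\tu$ form a space of dimension $m$. They account for all the remaining eigenvalues below $\eta^2$.
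\end{proof}

In our applications $c=a/4000$, and $V^0$ is a sum of pair interactions along the edges of a graph of \emph{bonds}. The bound on $D^3V^0$ in (G2) then follows from~\eqref{eq:Ibound}. For the bound on the eigenvalues we use the following observation. Along a bond from $q$ to $q'$, infinitesimal variations satisfy
\begin{equation}\label{eq:rigid}
 \delta\theta=\delta\psi+\delta\alpha,\qquad\delta\psi'=\delta\theta-\delta\beta,\qquad\delta q'=\delta q+\delta r\,e_\theta+r\,\delta\theta\,e_\theta^\perp .
\end{equation}
Consider a connected graph in the plane. Applying~\eqref{eq:rigid} along a spanning tree shows that the variations of the bond variables determine $\tau\in\R^{3M}$ up to a rigid motion. For $\tau\in\PP$, their norm is comparable to $|\tau|$ up to powers of $R$. If the graph is a tree, the bond variables are local coordinates on $\PP$, and the indices of the bonds add up.

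\section{The building blocks}\label{sec:blocks}

\subsection{A ring with nondegenerate bonds}

\begin{prop}\label{prop:ring}
There is a nondegenerate localized solution $Q$ with $\N(Q)=0$ that has the symmetries of a square with sides parallel to the axes. The function $h_Q=\hh(\log A_Q)$ is defined on an interval containing $0$. It has a nondegenerate local maximum at $0$ and a nondegenerate local minimum at some $\theta_*$.
\end{prop}

\begin{proof}
Write $A:=A_U$, and let $s$ and $h$ belong to $A$. By~\eqref{eq:Vsym}, the function $\tilde V(r,\alpha,\beta):=V_U(r,\alpha,-\beta)$ is symmetric in $\alpha$ and $\beta$. Since $A$ is even, $\tilde V$ has the expansion of Lemma~\ref{lem:expansion}, with $\partial_\alpha-\partial_\beta$ in place of $\partial_\alpha+\partial_\beta$.

\emph{Step 1: convex bonds.} Let $\alpha$ and $\beta$ lie in a compact interval on which $A\ne0$. By~\eqref{eq:leading}, for large $R\in\mathcal R$ the function $\sigma\mapsto\tilde V(R+\sigma,\alpha,\beta)/\eta_R$ has a nondegenerate local minimum at $\sigma_R(\alpha,\beta)=s(\alpha)+s(\beta)+O(1/R)$. Its value there is
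\begin{equation}\label{eq:W}
 W_R(\alpha,\beta)=e^{h(\alpha)+h(\beta)}\Bigl[-1+\frac1{2R}\,\hh\Bigl(\frac{(\partial_\alpha-\partial_\beta)^2B}{\kappa B}+s(\alpha)+s(\beta)+\frac1{4\kappa}\Bigr)\Bigr]+O(R^{-2})
\end{equation}
in $C^2$. We claim that $W_R$, after a positive affine rescaling, converges in $C^2$ near a point $(\phi,\phi)$ to a symmetric function $W$ with
\begin{equation}\label{eq:convex}
 DW(\phi,\phi)=0,\qquad D^2W(\alpha,\alpha)>0\quad\text{for all }\alpha\ne\phi\text{ close to }\phi .
\end{equation}

If $A$ has zeros, then $\arg A$ is bounded between two consecutive zeros, so $h\to-\infty$ at both of them. If $A$ has no zeros, then $\log A$ is even about $0$ and about $\pi/2$, and hence $\pi$-periodic. This leaves two cases.

In the first case $h$ is not constant and has a local maximum $\phi$. We take $W:=-e^{h(\alpha)+h(\beta)}$. The eigenvalues of $D^2W(\alpha,\alpha)$ are $-e^{2h}h''$ and $-e^{2h}(h''+2h'^2)$. By analyticity, $h''<0$ and $h'^2=o(|h''|)$ as $\alpha\to\phi$ with $\alpha\neq\phi$. This gives~\eqref{eq:convex}.

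In the second case $A$ has no zeros and $h$ is constant. Then $s$ is $\pi$-periodic, and it is not constant by Lemma~\ref{lem:nonconstant}. Hence $s+s''$ is not constant. We have
\[
 \frac{(\partial_\alpha-\partial_\beta)^2B}{\kappa B}=s''(\alpha)+s''(\beta)+\kappa\bigl(s'(\alpha)-s'(\beta)\bigr)^2,
\]
and $\hh$ annihilates the last term. By~\eqref{eq:W}, after subtracting a constant, $2Re^{-2h}W_R$ converges to
\[
 W:=(s+s'')(\alpha)+(s+s'')(\beta).
\]
Now~\eqref{eq:convex} holds at a minimum point $\phi$ of $s+s''$.

\emph{Step 2: balancing the torques.} The function $g(\alpha):=\partial_\alpha W(\alpha,\alpha)$ vanishes at $\phi$, and $g'>0$ in a punctured neighborhood of $\phi$. For large $n$, the equation $g(\alpha)+g(\alpha+2\pi/n)=0$ therefore has a simple root $\alpha_\infty\in(\phi-2\pi/n,\phi)$. We fix such an $n$, divisible by $8$. Since the zeros of $A$ are isolated, we may also assume that
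\begin{equation}\label{eq:nonzero}
 A(\alpha_\infty+2\pi/n+\pi/2)\ne0 .
\end{equation}

The root persists for large $R\in\mathcal R$. So there are angles $\alpha^-\to\alpha_\infty$ and $\alpha^+=\alpha^-+2\pi/n$, lengths $r^\pm=R+\sigma_R(\alpha^\pm,\alpha^\pm)$, and a number $g_R$ such that
\begin{equation}\label{eq:torque}
 D\tilde V(r^\pm,\alpha^\pm,\alpha^\pm)=\pm(0,g_R,g_R),\qquad D^2\tilde V(r^\pm,\alpha^\pm,\alpha^\pm)\ge\frac{\eta_R}{CR}.
\end{equation}
The inequality holds because $\partial_r^2\tilde V\ge\eta_R/C$, all second derivatives are $O(\eta_R)$, and the Schur complement of $\partial_r^2\tilde V$ is $\eta_RD^2W_R$.

\emph{Step 3: the ring.} Consider $n$ copies of $U$ with centers $q_j$ and orientations $\psi_j$, where $q_{j+n}=q_j$ and $\psi_{j+n}=\psi_j+2\pi$. Write $q_{j+1}-q_j=r_je_{\theta_j}$ and
\[
 \alpha_j:=(-1)^j(\theta_j-\psi_j),\qquad\beta_j:=(-1)^{j+1}(\theta_j-\psi_{j+1}).
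\]
By~\eqref{eq:Vsym}, the interactions of neighbors add up to $V^0:=\sum_j\tilde V(r_j,\alpha_j,\beta_j)$. Every configuration satisfies
\[
 \sum_j(-1)^j(\alpha_j+\beta_j)=\sum_j(\psi_{j+1}-\psi_j)=2\pi .
\]

We choose $\theta_j=\pi/2+2\pi j/n$. For even $j$ we take $(r_j,\alpha_j,\beta_j)=(r^+,\alpha^+,\alpha^+)$, and for odd $j$ we take $(r^-,\alpha^-,\alpha^-)$. The two resulting formulas for $\psi_j$ agree because $\alpha^+-\alpha^-=2\pi/n$. The polygon closes, and we center it at the origin. The configuration is invariant under rotation by $4\pi/n$. It is also invariant under reflection in the $x_1$-axis, since $\psi_j+\psi_{1-j}=\pi$. As $8$ divides $n$, it has the symmetries of the square.

Up to a constant, $V^0$ equals
\[
 \sum_j\bigl[\tilde V(r_j,\alpha_j,\beta_j)-(-1)^jg_R(\alpha_j+\beta_j)\bigr].
\]
By~\eqref{eq:torque}, this function of the bond variables has a critical point with positive definite Hessian at our configuration. Copies that are not neighbors are at least $1.8R$ apart. By~\eqref{eq:Ibound} and~\eqref{eq:rigid}, condition (G2) holds with $\nu=0$. Theorem~\ref{th:gluing} gives a nondegenerate solution $Q$ with $\N(Q)=0$ and with the symmetries of the square.

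\emph{Step 4: the far field of the ring.} Let $U_j$ be the copies of $U$, and let $S=\{q_j\}$. The function $f(Q)-\sum_jf(U_j)$ is $\lesssim e^{-cR}$. By Lemma~\ref{lem:decay} it is also at most $Ce^{-1.9a\dist(x,S)}$. Interpolating, it is $\lesssim e^{-cR/5}e^{-1.5a\dist(x,S)}$.

We have $q_0=(x_0,-r^+/2)$ and $q_1=(x_0,r^+/2)$ for some $x_0$, with $\psi_0=\pi/2-\alpha^+$ and $\psi_1=\pi/2+\alpha^+$. All other centers satisfy $x_1\le x_0-r^-\sin(2\pi/n)$. Put $\theta=2\xi/r^+$ with $\xi$ in a bounded interval. As $R\to\infty$ we obtain, in $C^2$ with respect to $\xi$,
\begin{align*}
 e^{-\kappa x_0\cos\theta}A_Q(\theta)&=e^{-\kappa(r^+/2)\sin\theta}A(\theta-\psi_0)+e^{\kappa(r^+/2)\sin\theta}A(\theta-\psi_1)+o(1)\\
 &\longrightarrow2A(\alpha_\infty+2\pi/n+\pi/2)\cosh(\kappa\xi).
\end{align*}
The limit has no real zeros, by~\eqref{eq:nonzero} and since $a>0$. As $\hh(\kappa x_0\cos\theta)=0$, the function $h_Q(2\xi/r^+)$ converges in $C^2$, up to a constant, to $\hh(\log\cosh\kappa\xi)$. The derivative of this limit is
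\[
 \hh(\kappa\tanh\kappa\xi)=-\frac{|\kappa|^2}{b}\,\frac{\sin2b\xi}{\cosh2a\xi+\cos2b\xi}.
\]
So the limit has a nondegenerate maximum at $0$ and a nondegenerate minimum at $\pi/(2b)$. Both persist for large $R$. The maximum stays at $0$ because $h_Q$ is even. We fix one such $R$.
\end{proof}

From now on $Q$ is fixed, and constants may depend on it. We call a rigidly moved copy of $Q$ a \emph{particle}. Its skeleton is its center.

\begin{corollary}\label{cor:bonds}
There are $c_1>0$ and an increasing sequence $\mathcal L$ of lengths, whose gaps tend to $2\pi/b$, such that the following holds for $R\in\mathcal L$.
\begin{enumerate}[(i)]
\item $(R,0,0)$ is a critical point of $V_Q$, and $D^2V_Q(r,0,0)\ge c_1R^{-1/2}e^{-aR}$ for $|r-R|\le c_1$.
\item $V_Q$ has a critical point $(R+O(1),O(1/R),\theta_*+O(1/R))$ of index one. The eigenvalues of the Hessian there have modulus at least $c_1R^{-1/2}e^{-aR}$.
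\end{enumerate}
\end{corollary}
\begin{proof}
For $v=Q$, the function~\eqref{eq:leading} has a nondegenerate minimum at $(2s(0),0,0)$. It has a nondegenerate critical point of index one at $(s(0)+s(\theta_*),0,\theta_*)$. By Lemma~\ref{lem:expansion} both persist, up to $O(1/R)$, for large $R\in\mathcal R$. The first keeps $\alpha=\beta=0$ by~\eqref{eq:Vsym}, and its $r$-coordinates form the sequence $\mathcal L$.
\end{proof}

We call (i) a \emph{stable bond} and (ii) an \emph{unstable bond}. By the symmetry of $Q$, two unrotated particles at horizontal or vertical distance $R\in\mathcal L$ form a stable bond.

\subsection{Clusters}\label{sec:clusters}

Let $\Lambda:=10^5$. Choose a large $R_1\in\mathcal L$, and then $R_{j+1}\in\mathcal L\cap[200R_j,201R_j]$ for $j\ge1$. Put $\eta_j:=e^{-aR_j}$. We define arrangements of particles, called \emph{designs}. A design of level $j$ has a size $\ell_j$. It has $n_j:=\Lambda^{2(j-1)}$ sites, each labeled by a letter $0$, $1$ or $*$. It has an unrotated particle at the origin, called its \emph{port}.

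\emph{Level 1.} Put $\ell_1:=R_1$. The design consists of the port and an unrotated particle at $(0,R_1)$. For the letter $0$ we add nothing. For the letters $1$ and $*$ we attach a third particle to the right of the second one, by a stable or an unstable bond, respectively. Its center is $(R_1,R_1)+O(1)$.

\emph{Level $j+1$.} Put $R:=R_{j+1}$, $N:=\lceil\ell_j/R\rceil+4$ and $\ell_{j+1}:=\Lambda NR$. We build a comb of unrotated particles at the points
\[
 (0,iR),\quad0\le i\le\Lambda N,\qquad\text{and}\qquad(iR,(1+i'N)R),\quad1\le i\le\Lambda N,\ \ 0\le i'<\Lambda .
\]
The particle at the origin is the new port. We add $\Lambda^2$ designs of level $j$, with arbitrary labels, and with their ports at
\[
 \bigl((2+iN)R,\ (2+i'N)R\bigr),\qquad 0\le i,i'<\Lambda .
\]
Neighbors in the comb are joined by stable bonds, and so is each of these ports to the comb particle below it. The new bonds form a tree.

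By induction, all centers of a level $j$ design other than the port lie within $O(1)$ of $[0,\ell_j]\times[R_j,\ell_j]$, uniformly in $j$. Regard the comb particles and the level $j$ designs as blocks. Then, for large $R_1$,
\begin{equation}\label{eq:separation}
 \text{unbonded centers in different blocks are at least }R_{j+1}+\tfrac12R_j\text{ apart.}
\end{equation}
This remains true if the centers other than the ports are moved by at most $1$. We have $\Lambda\ell_j\le\ell_{j+1}\le\Lambda(\ell_j+5R_{j+1})$ and $201^2<\Lambda<200^3$. Hence
\begin{equation}\label{eq:growth}
 \Lambda^{j-1}R_1\le\ell_j\le1010\,\Lambda^{j-1}R_1\le R_j^3,\qquad n_j\ge\Bigl(\frac{\ell_j}{1010R_1}\Bigr)^2,\qquad\frac{R_{j+1}^2}{\ell_j}\to0 .
\end{equation}
In particular the density of sites is bounded below.

Put $m_Q:=\|Q\|_\infty$ and $\varepsilon_1:=\frac1{10}\min\{\varepsilon_0,m_Q\}$. Fix $\rho$ such that $|Q|\le\varepsilon_1$ for $|x|\ge\rho$. The \emph{cell} of a point $q\in S$ is the set of $x$ with $|x-q|=\dist(x,S)$.

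\begin{prop}\label{prop:clusters}
Let $R_1$ be sufficiently large. For every $j\geq1$ and every design of level $j$ there is a stationary solution $v$ on $\R^2$, called a \emph{cluster}, with a skeleton $S\ni0$, such that the following holds.
\begin{enumerate}[(i)]
\item $S$ is obtained by moving each center of the design by at most $\sum_{i\le j}e^{-cR_i/2}\le1$.
\item On the cell of each $q\in S$, the solution $v$ differs from a particle centered at $q$ by at most $\sum_{i\le j}\eta_i^{1/3}\le\varepsilon_1$. On the cell of $0$ we have $|v-Q|\le\eta_j^{1/3}$.
\item $v$ has margin $\eta_j^2$, and $\N(v)$ is the number of letters $*$.
\end{enumerate}
\end{prop}

\begin{proof}
By (ii) and Lemma~\ref{lem:decay}, clusters are localized at $S$ with a constant $C_0$ that depends neither on $j$ nor on $R_1$. By~\eqref{eq:growth}, all sizes at level $j$ are bounded by a fixed power of $R_j$. We can therefore apply Theorem~\ref{th:gluing} with the same $C_0,p,c$ at every level, and it suffices that $R_1$ exceeds one fixed threshold.

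At level $1$ the blocks are particles, and $V^0$ is the sum of $V_Q$ over the bonds. Unbonded particles are at least $1.4R_1$ apart. So (G2) follows from Corollary~\ref{cor:bonds}, \eqref{eq:Ibound} and~\eqref{eq:rigid}. We have $\nu=1$ for the letter $*$, and $\nu=0$ otherwise.

At level $j+1$ put $R=R_{j+1}$ and $\eta=\eta_{j+1}$. The blocks are the comb particles and the clusters of level $j$, with their ports as base points. Since $\eta_j^2\ge\eta^{0.01}$, condition (G1) holds. Let $V^0$ be the sum of $V_Q$ over the new bonds, where each cluster is replaced by a particle at its port. By Corollary~\ref{cor:bonds}(i) and~\eqref{eq:rigid}, $V^0$ has a critical point at $t=0$ with the Hessian bound required in (G2), and $\nu=0$.

It remains to compare $V$ with $V^0$. Let $v$ be a cluster of level $j$ with skeleton $S$. On the cell of $0$ we have $|f(v)-f(Q)|\le C\min\{\eta_j^{1/3},e^{-1.9a|x|}\}$. Interpolating there, and using the decay of $v$ and $Q$ on the other cells, we find
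\[
 |f(v)-f(Q)|(x)\le C\eta_j^{1/15}e^{-1.5a|x|}+C\sum_{q\in S\setminus\{0\}}e^{-1.9a|x-q|}.
\]
We insert this in~\eqref{eq:interaction} for the bond that joins $v$ to the comb. The interaction depends only on the relative position, so we may put all derivatives on the comb particle. For pairs of blocks without a bond we use~\eqref{eq:Ibound}. With~\eqref{eq:separation} we obtain
\begin{equation}\label{eq:model}
 |D^i(V-V^0)|\lesssim\eta\,\bigl(\eta_j^{1/15}+\eta_j^{1/2}\bigr)\lesssim\eta\,e^{-aR/3015},\qquad i=1,2 .
\end{equation}
Since $c=a/4000$, condition (G2) holds.

At every level, Theorem~\ref{th:gluing} now gives a solution that satisfies (iii). We apply a rigid motion of size $\lesssim e^{-cR}$ to bring the port back to its exact position and orientation. Each center has then moved by $\lesssim e^{-cR}$, which gives (i). A point in the cell of a center of one block is at least $0.49R$ away from the skeletons of all other blocks. There the solution differs from that block by $\lesssim\eta^{0.46}$. This gives (ii), because the port is a block by itself.
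\end{proof}

\section{Results}\label{sec:results}

Theorem~\ref{th:intro} follows from Theorem~\ref{th:seed}, the openness of Hypothesis (S), and the next theorem.

\begin{theorem}\label{th:main}
The conclusions of Theorem~\ref{th:intro} hold for every $\mu>0$ and $\gamma\in\R$ that satisfy Hypothesis~(S).
\end{theorem}

\begin{proof}
We fix $R_1$ as in Proposition~\ref{prop:clusters}, and large compared with $\rho$. Let $j$ be maximal with $\ell_j\le d_2/2$. Put $R:=R_{j+1}$, $\eta:=e^{-aR}$ and $N:=\lceil\ell_j/R\rceil+4$. By~\eqref{eq:growth}, as $d_2\to\infty$ we have
\[
 d_2\le C\ell_j,\qquad d_1\le d_2^2\le4R^6,\qquad R^2/d_2\to0 .
\]
Put $n:=\lfloor2d_1/R\rfloor$ and $r:=2d_1/n$. Then $R\le r\le R+o(1)$.

\emph{The configuration.} On the torus we place three kinds of blocks:
\begin{itemize}
\item a \emph{belt} of unrotated particles at $(ir,0)$, $i\in\mathbb{Z}/n\mathbb{Z}$;
\item three unrotated \emph{markers} at $(0,-R)$, $(2r,-R)$ and $(6r,-R)$;
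\item clusters of level $j$ with ports at $(iNr,R)$, for $0\le i<\lfloor n/N\rfloor$.
\end{itemize}
Neighbors in the belt are bonded. Each marker and each port has a stable bond to the nearest belt particle.

By~\eqref{eq:growth}, the total number $n_{\rm tot}$ of sites satisfies
\[
 n_{\rm tot}=\lfloor n/N\rfloor\,n_j\ge c_2d_1d_2
\]
for some $c_2>0$. Given $k\le n_{\rm tot}/2$, we fix $k$ sites and label them $*$. We label the other sites by $0$ or $1$ in all possible ways. This gives at least $2^{n_{\rm tot}/2}$ configurations.

\emph{Existence and (a).} Let $V^0$ be the sum of $V_Q$ over the bonds just described. Condition (G1) and the estimates~\eqref{eq:separation} and~\eqref{eq:model} hold as before. On a belt bond we have $\partial_\alpha V_Q=\partial_\beta V_Q=0$ by~\eqref{eq:Vsym}. By Corollary~\ref{cor:bonds}(i), we also have $\partial_rV_Q(r,0,0)\ge0$, so the belt is not compressed. The first variations of the belt lengths add up to zero, and hence $DV^0(0)=0$.

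The length of a bond is a convex function of its endpoints. So the tension contributes a nonnegative term to the Hessian, and
\[
 D^2V^0(0)[\tau,\tau]\ge c_1R^{-1/2}\eta\sum_{\rm bonds}\bigl(\delta r^2+\delta\alpha^2+\delta\beta^2\bigr).
\]
Suppose that the last sum is at most $1$. By~\eqref{eq:rigid}, the variations $\delta\psi$ of all blocks and $\delta\theta$ of all bonds differ from each other by $\lesssim1$. Since the belt is closed, its variations $\delta\theta$ add up to zero. Hence all $\delta\psi$ and $\delta\theta$ are $\lesssim1$, and $\tau$ is within $\lesssim1$ of a translation. Thus (G2) holds with $\nu=0$.

Theorem~\ref{th:gluing} gives a solution $\tu$ with Morse index $k$ and margin $\eta^2$. For large $d_2$ we have $\mu\eta^2\ge e^{-\sqrt{d_2}}$, so (a) follows from Section~\ref{sec:variational}.

\emph{Proof of (b) and (c).} Let $S$ be the skeleton of $\tu$. As in Proposition~\ref{prop:clusters}(ii), $|\tu|\le m_Q/5$ at distance at least $\rho$ from $S$, and $|\tu|\ge0.9\,m_Q$ somewhere within $\rho$ of each point of $S$. Let $\tu'$ be a solution from the same family, with skeleton $S'$. Suppose that an isometry $\Phi$ of the torus satisfies
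\[
 \|\tu\circ\Phi-\tu'\|_\infty<\delta:=m_Q/2 .
\]
Then every point of $\Phi(S')$ is within $2\rho$ of $S$, and conversely. The points of each skeleton are at least $R_1/2$ apart, so this matching is a bijection.

A center in a cluster has another center within $R/100$. The belt particles and the markers have none within $R/2$. So $\Phi$ preserves the set of belt particles and markers, up to errors of at most $2\rho+4$. The belt is the only long row in this set, so the linear part of $\Phi$ is diagonal and $\Phi$ maps markers to markers. The markers lie on one side of the belt, and their gaps $2r$, $4r$ and $(n-6)r$ are different. Hence the linear part is the identity, and $\Phi$ is a translation by at most $2\rho+4$.

It follows that the same sites carry a third particle in both configurations, so the labels agree. This proves (c). If $\Phi$ leaves $\tu$ invariant, then so do all its powers. They are all translations by at most $2\rho+4$, which for large $d_2$ forces $\Phi$ to be the identity. This proves (b). We take $c_0:=\frac12c_2\log2$.
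\end{proof}

The next proposition shows that neither rate can be improved. Upper bounds of this type are known for attractors of extended systems, see~\cite{CE,EP}.

\begin{prop}\label{prop:upper}
For $\mu>0$, $\gamma\in\R$ and $\delta>0$ there is a constant $C$ such that the following holds for all $d_1,d_2\ge1$. Every stationary solution on $\Omega$ has Morse index at most $Cd_1d_2$. Every family of stationary solutions whose mutual distances in the supremum norm are at least $\delta$ has at most $e^{Cd_1d_2}$ members.
\end{prop}
\begin{proof}
Since $3u^2-2\gamma u\ge-\gamma^2/3$, we have $DF(u)\ge L-\gamma^2/3$. The latter operator is negative on at most $Cd_1d_2$ Fourier modes.

Let $\chi(x):=\exp(-(1+|x-x_0|^2)^{1/2})$, so that $|\nabla\chi|+|\Delta\chi|\le C\chi$. Multiplying $F(u)=0$ by $\chi u$ and integrating over $\R^2$ gives
\[
 \int\chi\bigl((\Delta u)^2+u^4\bigr)\le C\int\chi\bigl(|\Delta u|(|\nabla u|+|u|)+u^2+|u|^3\bigr).
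\]
Integration by parts also gives $\int\chi|\nabla u|^2\le C\int\chi(|u||\Delta u|+u^2)$. By Young's inequality, the left-hand side above is bounded independently of $u$, $x_0$, $d_1$ and $d_2$. Interior elliptic estimates then bound $u$ uniformly, and so $\nabla u=\nabla G*f(u)$ is uniformly bounded too.

Two solutions are therefore less than $\delta$ apart if their values agree up to $\delta/2$ on a grid of a fixed small mesh size. The grid has at most $Cd_1d_2$ points, and at each point boundedly many values have to be distinguished.
\end{proof}

On the plane, the clusters themselves give the following result. Here stability refers to all perturbations in $L^2(\R^2)$.

\begin{corollary}\label{cor:plane}
Assume Hypothesis (S).
\begin{enumerate}[(i)]
\item For every $k\ge0$ there are infinitely many pairwise noncongruent nondegenerate localized solutions with Morse index $k$.
\item Let $\mathsf{N}(\ell)$ be the largest number of localized solutions with $DF\ge0$ that differ pairwise by at least $m_Q/2$ somewhere in $[-\ell,\ell]^2$. Then $\liminf_{\ell\to\infty}\ell^{-2}\log\mathsf{N}(\ell)>0$.
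\end{enumerate}
\end{corollary}
\begin{proof}
For (i) take clusters of level $j\to\infty$ with $k$ letters $*$. The diameters of the sets where they exceed $m_Q/2$ in modulus tend to infinity. For (ii) let $j$ be maximal with $2\ell_j\le\ell$, and take the $2^{n_j}$ clusters of level $j$ without a letter $*$. They are separated by Proposition~\ref{prop:clusters}(i) and (ii), and $n_j\ge\ell^2/C$ by~\eqref{eq:growth}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One stable nondegenerate localized solution with two reflection symmetries determines the order of growth of the number of stable patterns, and the order of the range of Morse indices. No quantitative information on this solution is used. A single computer-assisted proof of fixed size therefore gives results on arbitrarily large domains.

The approach has three limitations. First, the constants in Theorem~\ref{th:intro} are not explicit, because they depend on the unknown function $A_U$. The patterns are very dilute and their spectral gap is small, so the theorem does not replace the explicit bounds of~\cite{vdBB} on small domains.

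Second, we have not proved the theorem at the parameters $(\mu,\gamma)=(0.25,1.6)$ of~\cite{vdBB}. The branch constructed in~\cite[Theorem~1.2]{XWX} contains a nonradial localized solution with hexagonal symmetry at these parameters. A verification of the spectral part of Hypothesis~(S) for such a solution would settle this case, by Theorem~\ref{th:main}.

Third, on a torus our stability statement concerns perturbations with the same periods, as in~\cite{vdBB}. We do not know whether the periodic patterns can be chosen to be stable against all perturbations on the plane. It is also open whether the condition $d_1\le d_2^2$ and the symmetry assumption in Hypothesis~(S) can be removed.

\appendix
\section{The far-field amplitude is not constant}\label{app:uc}

We prove Lemma~\ref{lem:nonconstant} by combining a Paley-Wiener argument with a Carleman estimate, as is usual for unique continuation at infinity. Let $w:=\partial_\theta U$ and $\varphi:=Lw=f'(U)w$. For $\zeta\in\mathbb{C}^2$ write $\hat\varphi(\zeta):=\int\varphi(y)e^{\zeta\cdot y}dy$, and similarly for $w$. Then
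\[
 \hat\varphi(\zeta)=(\zeta\cdot\zeta-\kappa^2)(\zeta\cdot\zeta-\bar\kappa^2)\,\hat w(\zeta),\qquad\hat\varphi(\kappa e_\theta)=A_U'(\theta).
\]
We assume that $A_U'=0$ and show that $w=0$. This contradicts the fact that $U$ is not radial.

\emph{$w$ decays faster than any exponential.} Suppose that $e^{t|y|}w\in L^2$ for all $t<T$. This holds for $T=a'$ by Lemma~\ref{lem:decay}. Since $|f'(U)|\le Ce^{-a'|y|}$, the function $\hat\varphi$ is holomorphic in the tube $|\re\zeta|<T+a'$.

The quadric $\zeta\cdot\zeta=\kappa^2$ is parametrized by $\zeta=\kappa(\cos z,\sin z)$ with $z\in\mathbb{C}$. On it,
\[
 |\re\zeta|^2=a^2\cosh^2(\im z)+b^2\sinh^2(\im z).
\]
Since $T+a'>a$, its intersection with the tube corresponds to a strip around the real axis. The function $\hat\varphi$ vanishes for real $z$, and hence on the whole strip. As $\varphi$ is real, $\hat\varphi$ also vanishes on the conjugate quadric. The two quadrics are disjoint, and their defining functions have nonzero gradients on them. So $\hat w$ extends holomorphically to the tube.

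For bounded $\re\zeta$ and large $\im\zeta$, the product of the two factors has modulus comparable to $|\zeta|^4$. Hence $(1+|\zeta|)^4\hat w$ is square integrable on the planes $\re\zeta=\xi$, locally uniformly in $|\xi|<T+a'$. By the Paley-Wiener theorem, $e^{\xi\cdot y}w\in H^4$ for these $\xi$. Thus $T$ may be replaced by $T+a'$. By induction, $e^{\xi\cdot y}w\in H^4$ for every $\xi\in\R^2$.

\emph{$w$ vanishes.} Let $v:=(-\Delta+\bar\kappa^2)w$. Then $\im v=-\sqrt\mu\,w$, so
\begin{equation}\label{eq:ineq}
 |(-\Delta+\kappa^2)v|=|\varphi|\le Ce^{-a'|y|}|v| .
\end{equation}
For $t>1$ put $\phi(y_1):=ty_1+(1+y_1^2)^{1/2}$ and $\psi:=e^\phi v\in H^2$. We have $e^\phi(-\Delta+\kappa^2)e^{-\phi}=P_1+P_2$, where
\[
 P_1:=-\Delta-\phi'^2-1\quad\text{is symmetric},\qquad P_2:=2\phi'\partial_1+\phi''+i\sqrt\mu\quad\text{is antisymmetric}.
\]
Moreover $\phi'\ge t-1$, $\phi''=(1+y_1^2)^{-3/2}$ and $|\phi''''|\le12\phi''$. Therefore
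\begin{align*}
 \|(P_1+P_2)\psi\|_2^2\ge([P_1,P_2]\psi,\psi)_2&=4\int\phi''|\partial_1\psi|^2+\int\bigl(4\phi'^2\phi''-\phi''''\bigr)|\psi|^2\\
 &\ge\bigl(4(t-1)^2-12\bigr)\int\phi''|\psi|^2 .
\end{align*}
By~\eqref{eq:ineq}, the left-hand side is at most $C\int\phi''|\psi|^2$, with $C$ independent of $t$. For large $t$ this forces $\psi=0$, and hence $w=0$.\qed

\section{The expansion of the interaction}\label{app:expansion}

We prove Lemma~\ref{lem:expansion}. Let $f_1$ be $f(v)$ rotated by $\psi$. Let $f_2$ be $f(v)$ rotated by $\psi'$ and translated by $\sigma e_\theta$. Put $\varphi(z):=\int f_1(x)f_2(x+z)\,dx$. By~\eqref{eq:interaction},
\[
 V_v(R+\sigma,\alpha,\beta)=\frac1{2\pi\sqrt\mu}\int\varphi(z)\,\im K_0\bigl(\kappa|Re_\theta+z|\bigr)\,dz .
\]
For fixed $\theta$, the variables $\sigma,\alpha,\beta$ enter only through $\varphi$. The function $\varphi$ and its derivatives in these variables are $O(e^{-1.8a|z|})$. Hence all estimates below also hold for the derivatives.

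Write $z=z_1e_\theta+z_2e_\theta^\perp$. For $|z|\le R^{1/2}$ we have $|Re_\theta+z|=R+z_1+z_2^2/(2R)+O(|z|^3R^{-2})$. The expansion $K_0(\zeta)=\sqrt{\pi/(2\zeta)}\,e^{-\zeta}\bigl(1-\frac1{8\zeta}+O(\zeta^{-2})\bigr)$ then gives
\[
 K_0\bigl(\kappa|Re_\theta+z|\bigr)=\sqrt{\frac\pi{2\kappa R}}\,e^{-\kappa R}e^{-\kappa z_1}\Bigl[1-\frac{\kappa^2z_2^2+\kappa z_1+\frac14}{2\kappa R}+O\Bigl(\frac{(1+|z|)^4}{R^2}\Bigr)\Bigr].
\]
The region $|z|>R^{1/2}$ contributes $O(e^{-aR-a\sqrt R/2})$, both to $V_v$ and to the integrals of the terms on the right. Define
\[
 Z(\vartheta):=\int\varphi(z)e^{-\kappa e_\vartheta\cdot z}dz=e^{-\kappa\sigma\cos(\vartheta-\theta)}A_v(\vartheta-\psi)A_v(\vartheta-\psi').
\]
At $\vartheta=\theta$ we have $\frac{d^2}{d\vartheta^2}e^{-\kappa e_\vartheta\cdot z}=(\kappa^2z_2^2+\kappa z_1)e^{-\kappa z_1}$. Hence
\[
 V_v=\frac1{2\pi\sqrt\mu}\im\Bigl(\sqrt{\frac\pi{2\kappa R}}\,e^{-\kappa R}\Bigl[Z(\theta)-\frac{Z''(\theta)+\frac14Z(\theta)}{2\kappa R}\Bigr]\Bigr)+O(R^{-5/2}e^{-aR}),
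\]
where
\[
 Z(\theta)=e^{-\kappa\sigma}B,\qquad Z''(\theta)=e^{-\kappa\sigma}\bigl((\partial_\alpha+\partial_\beta)^2B+\kappa\sigma B\bigr).
\]
Finally, the real linear functional $\zeta\mapsto\im(\kappa^{-1/2}e^{-ibR}\zeta)$ is a fixed negative multiple of $\hh$ for all $R$ in an arithmetic progression with difference $2\pi/b$. This defines $\mathcal R$ and $c_*$, and gives the stated formula.\qed

\end{document}
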